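# CLASSIFICATION OF NORMAL CONGRUENCES WITH A FUNDAMENTAL CURVE IN ANY CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Abstract:** We classify, over any algebraically closed field, the normal $(n-1)$-dimensional families of lines in $\mathbf P^n$ whose members all meet a curve. In positive characteristic the degree of the curve is unbounded: Hermitian curves and plane filling curves give two new infinite series. In characteristic zero we also determine, for each degree of the curve, the least possible number of double points of such a family.

## Introduction.

A *congruence* is an $(n-1)$-dimensional family of lines in $\mathbf P^n$, and a curve met by all its lines is called *fundamental*. Smooth complex congruences with such a curve were classified for $n=3$ by Arrondo and Gross [A-G], after work of Goldstein [Go] and Gross [G], and for all $n$ by Arrondo, Bertolini and Turrini [A-B-T]. Apart from two congruences of secants in $\mathbf P^3$, the curve is a line, a conic or a plane cubic. The later work known to us that allows singular congruences, such as [D] and [P], restricts the focal locus or the order. Here we remove the hypothesis on the field and weaken the smoothness hypothesis, with no such restriction.

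Section 1 treats normal congruences with a fundamental line.

In section 2 we list all other normal congruences with a fundamental curve (Theorem 2). In characteristic zero no new invariants appear. In positive characteristic there are exactly two more series, indexed by the powers $q$ of the characteristic. Their curves are the Hermitian curve of degree $q+1$ and the smooth curves of degree $q+2$ through all points of $\mathbf P^2(\mathbf F_q)$. The reduction to a smooth plane curve follows [G], [A-G] and [A-B-T]. Those papers then use an inequality coming from the Hurwitz formula, which fails for the new series. We replace it by an inequality for a rank two bundle on the dual plane.

In section 3 we construct all the cases and decide which are smooth. The Hermitian series has smooth members for all $q$ and $n$. The plane filling series has a smooth member exactly when $q=2$ and $n$ is odd. Its bidegree is then $(5,8)$.

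In section 4 we return to characteristic zero and allow finitely many non-normal points. A fundamental curve of degree $d\ne3,4,6$ forces at least $\lceil d(5d-11)/14\rceil$ double points. This bound is attained for every such $d$ and every $n$, and we also find the minimum in the three other degrees (Theorem 10). Fundamental loci of higher dimension are not considered.

## §0. Preliminaries and notations.

The ground field is algebraically closed, $n\ge3$, and $G=G(1,n)$. A congruence $Y\subset G$ and its fundamental curve $C$ are integral. We exclude the family of lines through a point and, for $n=3$, the family of lines in a plane. We write $d$ for the degree of $C$, $g$ for its geometric genus, and $\nu:\tilde C\to\mathbf P^n$ for its normalization. Put
$$X=\{(x,\ell)\in\tilde C\times G:\nu(x)\in\ell\}=\mathbf P(\nu^*\Omega_{\mathbf P^n}(1)),\qquad \pi:X\to G .$$
The fibre $\pi^{-1}(\ell)$ is the scheme $\nu^{-1}(\ell)$. Let $L$ be the hyperplane class of $\tilde C$ and $M$ the tautological class of $X$. The Plücker class pulls back to $t=L+M$.

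Suppose that $Y$ is not the congruence of secants of $C\subset\mathbf P^3$. Then $\nu^{-1}(\ell)$ is a reduced point for general $\ell\in Y$. Hence $Y$ is the birational image of a unique prime divisor
$$\tilde Y\in|eM+A|,\qquad e\ge1,\quad A\in{\rm Pic}\,\tilde C .$$
Its equation is a form $\Phi(x;y)$ of degree $e$ in $y\in\mathbf P^n$ with coefficients in $H^0(A)$. For each $x$ it defines a cone with vertex $\nu(x)$. The *bidegree* of $Y$ is $(a,b)=(\deg A,de)$. Here $a$ is the number of lines through a general point, counted with multiplicity.

The letter $q$ denotes a power, greater than one, of the characteristic. For a vector or matrix $v$, we obtain $v^{(q)}$ by raising the entries to the power $q$. We use the following results.

* (Castelnuovo) A smooth non-plane curve has $4g\le(d-2)^2$, in any characteristic [H, IV.6.4]. In characteristic zero this also holds for singular curves, and $6g\le(d-2)(d-3)$ if the curve lies in no $\mathbf P^3$ [A-C-G-H, III.2].
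* (Samuel) A smooth curve whose tangent lines have a common point is a line or a conic [H, IV.3.9].
* (Lang–Steinberg) Every invertible matrix has the form $U^{-1}U^{(q)}$, and also the form $V^{T}V^{(q)}$ [S, 10.1].

## §1. Normal congruences with a fundamental line.

**Theorem 1.** *Let $Y$ have a fundamental line $\Lambda$. Then $Y$ is normal if and only if it is regular in codimension one and $a\le b+1$ (for $n\ge4$) or $|a-b|\le1$ (for $n=3$). If $Y$ is smooth and $n\ge4$, then $a-b\in\{0,1\}$. All these bidegrees with $a,b\ge1$ occur, for normal and for smooth congruences respectively.*

*Proof:* The variety $\pi(X)$ is the cone over $\mathbf P^1\times\mathbf P^{n-2}$ with vertex $\Lambda$, and it is Cohen–Macaulay. Away from the vertex $Y$ is a Cartier divisor. We have $b=e$ and $\tilde Y\sim et+(a-b)L$. So the ideal of $Y$ at the vertex is isomorphic to the localization of $\bigoplus_jH^0(\mathcal O(j-a+b,j))$. Thus $Y$ has depth at least two there exactly when $H^1(\mathcal O(j-a+b,j))=0$ for all $j$. The Künneth formula and Serre's criterion give the first statement.

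The exceptional locus of $\pi$ is a curve $X_0\cong\mathbf P^1$, and $\tilde Y\cdot X_0=a-b$. If $Y$ is smooth, the exceptional locus of $\tilde Y\to Y$ has pure codimension one, so it is empty for $n\ge4$. Then $\tilde Y\cap X_0$ has length $0$ or $1$.

For $a,b\ge1$ the system $|t+(b-1)M+(a-1)L|$ embeds $X\setminus X_0$. Its general member is therefore integral and smooth outside $X_0$. If $a-b\in\{0,1\}$ the system has no base points, and that member meets $X_0$ in at most one reduced point, so its image is smooth. The case $n=3$, $a=b-1$ follows by duality in $\mathbf P^3$. ∎

## §2. Normal congruences with a fundamental curve.

**Theorem 2.** *Let $Y$ be a normal congruence with a fundamental curve $C$. Then $C$ is smooth and we are in one of these cases:*

(i) *$n=3$ and $Y$ is the congruence of secants of a twisted cubic or an elliptic quartic.*

(ii) *$C$ is a line.*

(iii) *$e=1$, and either $C$ is a conic and $(a,b)=(1,2)$ or $(2,2)$, or $C$ is a plane cubic and $(a,b)=(3,3)$.*

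(iv) *$e=2$, $C$ is a plane cubic and $(a,b)=(3,6)$.*

(v) *The characteristic is positive, $e=q\ge3$, $(a,b)=(q+1,\,q^2+q)$, and in suitable coordinates $C$ is the plane curve $x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0$.*

(vi) *The characteristic is positive, $e=q$, $(a,b)=(2q+1,\,q^2+2q)$, and in suitable coordinates $C$ is a plane curve of degree $q+2$ containing $\mathbf P^2(\mathbf F_q)$.*

*Conversely, each case occurs for every smooth curve of the stated kind, and (ii)–(vi) occur for every $n\ge3$. Cases (i)–(v) are realized by smooth congruences. Case (vi) is realized by a smooth congruence if and only if $q=2$ and $n$ is odd.*

The converse is proved in §3. We divide the direct part into lemmas and begin with secants. In positive characteristic every secant of a curve may be a trisecant, so this case needs an argument.

**Lemma 3.** *If the congruence $Y$ of secants of a non-plane curve $C\subset\mathbf P^3$ is normal, then $C$ is a twisted cubic or an elliptic quartic.*

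*Proof:* A general secant meets $C$ transversally at $m$ smooth points, any two of which form a general pair.

Suppose $m=2$. Then $\tilde C^{(2)}\dashrightarrow Y$ is birational. By Zariski's main theorem it is an open immersion on the pairs with distinct images in $C$. If a divisor $D$ of degree two were mapped by $\nu$ to a reduced point, the subscheme $D\times\{x\}$, for general $x$, would be contracted in $Y$. So $C$ is smooth and $C^{(2)}\cong Y$. It follows that no line meets $C$ in length three or more, and projection from a point of $C$ embeds $C$ in the plane. Hence $2g=(d-2)(d-3)$, and Castelnuovo's bound gives $(d,g)=(3,0)$ or $(4,1)$.

Suppose $m\ge3$. Projecting from a third point of a secant shows that two general tangent lines meet. As $C$ is not plane, all tangent lines at smooth points pass through a point $O$. By Samuel's theorem $C$ is singular.

Let $S\ne O$ be a singular point. Let $Y'\subset X$ be the closure of the set of pairs $(x,\overline{xx'})$. For general $x$ the line $\overline{xS}$ is not tangent at $x$, so $Y'\to Y$ is unramified at $(x,\overline{xS})$. Since $Y$ is normal, the map is étale there [SGA1, I.9.5]. Hence $Y'$ is normal, and so smooth, at the general point of the section $x\mapsto(x,\overline{xS})$. The fibre of $Y'\to\tilde C$ is then smooth at that point. So $C$ lies on a cone with vertex $x$ which is smooth at $S$. The tangent plane of this cone contains $x$ and must equal the Zariski tangent space of $C$ at $S$. This makes $C$ plane. Therefore $O$ is the only singular point.

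Put $O=(0:0:0:1)$ and write $\nu=(1:\xi^q:\eta^q:\zeta)$ with $q$ maximal. Then $d\zeta\ne0$, and $\gamma=(1:\xi:\eta)$ has nonzero differential. Let $o\in\tilde C$ be any point over $O$. By normality, the rational map $Y\dashrightarrow\tilde C^{(m)}$, $\ell\mapsto\nu^{-1}(\ell)$, is defined at $\overline{xO}$ for general $x$. This line is the limit of $\overline{xx'}$ both as $x'\to x$ and as $x'\to o$, so the value of the map contains $2x+o$. Thus there is an arc of general collinear triples $(x_1,x_2,x_3)$ tending to $(x,x,o)$. In particular the tangent lines of $\gamma$ pass through $\gamma(o)$. After a change of coordinates, $d\xi=0$ and $d\eta\ne0$. The function $\xi$ is nonconstant because $C$ is not plane.

For a general collinear triple put $u_1=\xi_2-\xi_3$, $u_2=\xi_3-\xi_1$, $u_3=\xi_1-\xi_2$. Collinearity gives $\sum u_i\eta_i=\sum u_i^q\zeta_i=0$, and hence $\sum u_i\,d\eta_i=\sum u_i^q\,d\zeta_i=0$. The $d\zeta_i$ span the cotangent plane of the surface of triples, so these two relations are proportional. With $w=d\eta/d\zeta$ we get
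$$(w(x_1):w(x_2):w(x_3))=(u_1^{q-1}:u_2^{q-1}:u_3^{q-1}).$$

Along the arc above, $u_3$ tends to zero and $u_1$ does not. So $w$ vanishes at every point over $O$. It therefore has poles, and they are smooth points of $C$. Keep $x_1$ general and let $x_3$ tend to a pole. As $\sum u_i=0$, the least order of the $u_i$ is attained twice, so $x_2$ also tends to a pole. The limit line is thus one of finitely many secants and tangents. But it contains the general point $x_1$, a contradiction. ∎

Let now $C$ be smooth with $d\ge2$, and let $s$ be a section of $eM+A$ on $X$. Consider
$$\sigma:C\times C\to X,\quad (x,x')\mapsto(x,\overline{xx'}),\qquad\rho:C\times C\to C^{(2)} .$$
Then $\sigma^*s$ is $\Phi(x;x')$ with $e$ times the diagonal $\Delta$ removed. It is a section of $\mathcal D=A_1+eL_2-e\Delta$, and so gives a section of the rank two bundle $\rho_*\mathcal O(\mathcal D)$. Call $Z$ the zero scheme of the latter. Its points are the divisors $D$ of degree two such that $s$ vanishes on $D\times\{\langle D\rangle\}$. Hence $Z$ is empty exactly when $\pi$ embeds $\{s=0\}$. If $Z$ is finite, we call its length $\delta$ the *number of double points*.

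**Lemma 4.** *If $Z$ is finite, then*
$$2\delta=(a-e)(a-e-1)+(b-e)(b-e-1)-2ge(e+1).\tag{1}$$
*If moreover $C$ is plane, this reads*
$$2\delta=(a-e)(a-e-1)-e(d-1)(d-1-e).\tag{2}$$

*Proof:* The bundle $\rho^*\rho_*\mathcal O(\mathcal D)$ is an extension of $\mathcal O(\mathcal D)$ by $\mathcal O(\mathcal D'-\Delta)$, where $\mathcal D'$ is the transpose of $\mathcal D$. So $2\delta=\mathcal D\cdot(\mathcal D'-\Delta)$. Now use $\Delta^2=2-2g$. ∎

For $\delta=0$ this is the relation of [G] and [A-B-T, Lemma 4].

**Lemma 5.** *Let $Y$ not be the congruence of secants of $C$, and let $d\ge2$. If $C$ is singular, the non-normal locus of $Y$ has dimension at least $n-3$. If $Y$ is normal, then $C$ is smooth and plane, and $Z=\emptyset$.*

*Proof:* The finite birational map $\tilde Y\to Y$ is an isomorphism over the normal locus. If $C$ is singular, some subscheme $D\subset\tilde C$ of length two maps to a reduced point. On $D\times\mathbf P^{n-1}\subset X$ the equation of $\tilde Y$ is a pair of forms of degree $e$. Over their common zeros the fibres of $\tilde Y\to Y$ have length at least two. This proves the first assertion.

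If $Y$ is normal, it follows that $C$ is smooth and $Z=\emptyset$. If $C$ were not plane, (1) and Castelnuovo's bound would give
$$2\delta\ge e\big[(d-1)(ed-e-1)-\tfrac12(e+1)(d-2)^2\big].\tag{3}$$
The right side is positive, since $ed-e-1\ge\frac12(e+1)(d-2)$. ∎

Let then $C$ be a smooth curve $f(x)=0$ in a plane $P$. Let $F\subset P\times P^*$ be the flag variety. The ruled surface $X_0=F|_C\subset X$ is $\mathbf P(R)$, where $R=\Omega_P(1)|_C$. Since $\sigma$ factors through $X_0$, the scheme $Z$ depends only on the *trace* $\Gamma=\tilde Y\cap X_0$. If $Z$ is finite, $\Gamma$ is a divisor of class $eM+A$ on $X_0$, and each of its components maps birationally to its image in $P^*$. From $M^2=-d$ and adjunction we get
$$\Gamma\cdot t=a,\qquad\Gamma\cdot L=de,\qquad 2p_a(\Gamma)-2=e(2g-2)+(e-1)(2a-de).\tag{4}$$
We use $e,a,\Phi,Z$ for any effective divisor on $X_0$. Passing to a component replaces $Z$ by a subscheme.

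The next lemma is a form of Schwarzenberger's inequality. We apply it to kernels of evaluation maps, following the method of [L].

**Lemma 6.** *A rank two bundle $\mathcal E$ on $\mathbf P^2$ with $H^0(\mathcal E(-1))=0$ has $c_2\ge0$.*

*Proof:* Suppose $c_2<0$, and let $j\ge0$ be least with $H^0(\mathcal E(j))\ne0$. A nonzero section has finitely many zeros, so $c_2+j(c_1+j)\ge0$. Then $c_1+2j>0$, so $\mathcal E$ is stable. Hence $4+c_1^2-4c_2=\chi(\mathcal End\,\mathcal E)\le1$, which is absurd. ∎

**Lemma 7.** *Let $\Gamma\subset X_0$ have $e\ge1$ and $Z=\emptyset$. If $d=2$, then $e=1$ and $a\in\{1,2\}$. If $d\ge3$, then $(e,a)$ is $(1,d)$, $(d-1,d)$ or $(d-2,2d-3)$.*

*Proof:* Put $u=d-1-e$ and $v=a-e$. Relation (2) says $v(v-1)=eu(e+u)$, so $u\ge0$. This settles $d=2$. For $d\ge3$ we have $a\ge d$, because a component of $\Gamma$ dominating $C$ is a plane curve of geometric genus at least $g$. So $v\ge1$, and $u=0$ gives $(e,a)=(d-1,d)$.

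Let $u\ge1$. View $\Gamma$ as a curve of degree $a$ in $P^*$, and write $F=\mathbf P(Q)$ with $Q=T_{P^*}(-1)$. The kernel $\mathcal W$ of the surjection $Q\to\mathcal O_\Gamma(L)$ is a bundle with $c_1=1-a$ and $c_2=1-a+de$.

A section of $\mathcal W(e-1)$ is a section of $L+(e-1)t$ on $F$ vanishing on $\Gamma$. It has degree $e-1$ on the rulings of $X_0$, so it vanishes on $X_0$. Dividing by $f$ gives a section of $(1-d)L+(e-1)t$, which must be zero. By Lemma 6,
$$0\le c_2(\mathcal W(e))=de+1-(e+1)v .$$
Since $de+1=(e+1)(e+u)+1-u$, we get $v\le e+u$. Then $eu(e+u)\le(e+u)(e+u-1)$, that is, $(e-1)(u-1)\le0$. So $e=1$ or $u=1$, and in both cases $v=e+u$. ∎

Parts (b) and (c) of the next lemma are variants of Max Noether's theorem on linear series on plane curves.

**Lemma 8.** *Let $d\ge4$, and let $\Gamma\subset X_0$ be integral with $e\ge1$ and $Z$ finite. Write $\Phi=\sum_{i=0}^r\alpha_i(x)G_i(y)$ with $r$ minimal.*

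(a) *We have $r\ge2$ and $a\ge d$.*

(b) *Suppose $H^0(2L-A)=0$. Then $a\ge2d-2$. In characteristic zero, $a\ge r+6$ if $d=5$, and $a\ge r+3d-10$ if $d\ge6$.*

(c) *If $a\le2d-3$, then $r=2$, and either $A=L$ or $A=2L-E$ with $E$ a non-collinear effective divisor of degree three.*

(d) *Suppose $mL-A$ is effective, with $m\le\min(2,e)$. Lift $\Phi$ to a form of bidegree $(m,e)$ and write $\Phi(x;y+\lambda x)=\sum\lambda^j\Phi_j(x;y)$. Then $\Phi_j=0$ for $0<j<d-m$, but $\Phi_j\ne0$ for some $j>0$.*

*Proof:* (a) As $\Gamma$ contains no ruling, the $\alpha_i$ define a morphism $\psi:C\to\mathbf P^r$. If $\psi(x)=\psi(x')$ with $x\neq x'$, the common cone contains the line $\overline{xx'}$, so $x+x'\in Z$. Hence $\psi$ is generically injective and its image has geometric genus $g$. The image has therefore degree at least $d$. This proves (a), and shows that $\psi$ is birational if the characteristic is zero or $a<2d$.

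(b) For $d=4$ we have $\deg(2L-A)<g=3$. For $d=5$ the bundle $A$ is non-special, so $r+1\le a-5$. Let $d\ge6$. We may assume that $\psi$ is birational. In positive characteristic we replace it by a birational net and put $r=2$.

Subtracting $r-1$ general points from $A$ gives a bundle $A'$ with a base point free pencil. Since $h^1(2L-A)\ge h^0(A)>r$, we still have $H^0(2L-A')=0$. The kernel $\mathcal N$ of $\mathcal O_P^2\to A'$ has $c_1=-d$, $c_2=\deg A'$ and $H^0(\mathcal N(2))=H^0(2L-A')=0$. Lemma 6 for $\mathcal N(3)$ gives $a-r+1\ge3d-9$.

(c) By (b), the $\alpha_i$ come from at least three independent conics, whose base divisor $E$ on $C$ has degree at least three. If the conics have a common line, then $A=L$. Otherwise two of them meet in a scheme of length four, which lies only on a pencil. So $\deg E=3$, $E$ is not collinear, and $r=2$.

(d) For $j>0$ the form $\Phi_j$ has degree $m+j$ in $x$, and it is divisible by $f$ because $\Phi$ defines cones. If all these $\Phi_j$ vanish, $\Phi$ is a section of $et+(m-e)L$ on $F$. Then $e=m$, and $\Gamma$ maps into a curve of degree $m$ in $P^*$. This contradicts $a\ge d$. ∎

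**Lemma 9.** *Let $d\ge4$, and let $\Gamma\subset X_0$ have $e\ge1$ and $Z=\emptyset$. Then $\Gamma$ is integral, the characteristic is positive and $e=q$. In suitable coordinates $f=\Phi(x;x)$, where*
$$\Phi=x\cdot y^{(q)}\qquad\text{or}\qquad\Phi=\det(x,Bx,y^{(q)})$$
*for some $3\times3$ matrix $B$. In the second case $\Phi$ is the lift of Lemma 8(d).*

*Proof:* Assume first that $\Gamma$ is integral. By Lemma 7 there are two cases.

1) $a=d$. By Lemma 8, $A=L$ and $e\ge d-1$, so $e=d-1$. The plane curve $\Gamma$ of degree $d$ covers $C$, so it is smooth of the same genus $g\ge3$. The covering is therefore purely inseparable. Thus $e=q$, and $\Phi(x;y)$ is for each $x\in C$ the $q$-th power of a linear form. Hence $\Phi=x^TTy^{(q)}$, with $T$ invertible since $r=2$. By Lang–Steinberg we may take $T=I$.

2) $a=2d-3$ and $e=d-2$. By Lemma 8, after scaling,
$$\Phi(x;y+\lambda x)=\Phi(x;y)+\lambda^ef(x).$$
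Applying this twice gives $(\lambda+\mu)^e=\lambda^e+\mu^e$, so $e=q$.

The conics $\alpha_i$ generate the ideal of $E$. By the Hilbert–Burch theorem, $\alpha=Ux\times U'x$ for two matrices $U,U'$, and $Ux$, $U'x$ span the linear syzygies of $\alpha$. No member of the pencil $\langle U,U'\rangle$ has rank at most one, because the $\alpha_i$ have no common factor. The two matrices have no common kernel vector, because $E\subset C$ is curvilinear. A kernel vector of any member lies in $E$, so the general member is invertible. Changing the basis of conics, we get
$$\Phi=\det(x,Bx,G(y)),\qquad G=(G_0,G_1,G_2).$$

Let $J(y)$ be the Jacobian matrix of $G$. The equation $\Phi_1=0$ says that $J(y)x$ is a linear syzygy. So $J=\varphi I+\varphi'B$ for forms $\varphi,\varphi'$ of degree $q-1$. From $d(dG_i)=0$ we get
$$d\varphi\wedge dy_i+d\varphi'\wedge(B\,dy)_i=0\qquad(i=0,1,2).$$
Wedging with $d\varphi'$ gives $d\varphi\wedge d\varphi'=0$. If $(d\varphi,d\varphi')=(c\,\omega,c'\omega)\ne0$ at some point, all rows of $cI+c'B$ are multiples of $\omega$, which we have excluded. Thus $d\varphi=d\varphi'=0$, and Euler's formula gives $J=0$.

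Let $q'>1$ be the largest power of the characteristic such that $G$ is a polynomial in $y^{(q')}$, and suppose $q'<q$. Then $\Phi_{q'}=0$ reads $\sum x_j^{q'}N_j=0$, where $N_j=\partial\Phi/\partial(y_j^{q'})$. For general $y$ the $N_j$ are conics through $E$, not all zero. This forces $q'=2$ and $N=x^{(2)}\times c$ for a nonzero constant vector $c$. The ideal of $E$ then contains the squares of two independent linear forms, which is impossible for a curvilinear scheme of length three.

So $G=Ty^{(q)}$ with $T$ invertible, and by Lang–Steinberg we may take $T=I$.

Finally let $\Gamma$ be arbitrary. Each component dominating $C$ has degree at least $d-2$ over $C$, while $e\le d-1<2(d-2)$. So there is only one, with multiplicity one. By Lemma 7 it has the same $a$ as $\Gamma$, so $\Gamma$ contains no ruling. ∎

The form $\det(x,Bx,x^{(q)})$ vanishes on $\mathbf P^2(\mathbf F_q)$. Hence Lemmas 3, 5, 7 and 9 prove the direct part of Theorem 2.

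## §3. Explicit constructions.

In case (i) the curve is cut out by quadrics, so $C^{(2)}$ embeds in $G$. Case (ii) is Theorem 1.

For the other cases take coordinates $y_0,y_1,y_2,z_1,\dots,z_{n-2}$ with $P=\{z=0\}$. Then $X=\mathbf P(R\oplus\mathcal O^{n-2})$, and the sections of $eM+A$ are
$$s=s_\emptyset+\sum_{1\le|I|\le e}z^Is_I,\qquad s_I\in H^0(X_0,(e-|I|)M+A).$$
The divisor $\{s=0\}$ is connected and has trace $\Gamma=\{s_\emptyset=0\}$. By §2, the normal congruences with fundamental curve $C$ are exactly the images of the normal divisors $\{s=0\}$ whose trace embeds in $P^*$. So in each case we find $\Gamma$ and then choose the other $s_I$.

Over $\mathbf C$, cases (iii) and (iv) are constructed in [A-B-T]. The following remark handles any field. Let $\Gamma$ be integral with the invariants of (iii) or (iv), so that $a\le3$. If its image in $P^*$ is not a line, then $\Gamma$ is birational to that image. So $Z$ is finite, and it is empty by (2).

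Note also that $R\otimes A$ is globally generated if $A=L$, or if $d=\deg A=3$. In the latter case the base point free pencil trick gives $H^1(R\otimes A')=0$ for all $A'$ of degree two.

**Construction of cases $(1,2)$, $(2,2)$ and $(3,3)$**

For $(1,2)$ let $\Gamma$ be the section of $X_0$ joining each $x$ to a fixed point of the conic. It maps isomorphically to a line of $P^*$. For $(2,2)$ take a general $\Gamma\in|t|$. It is not the pull-back of a line, as $h^0(X_0,t)=4$. For $(3,3)$ take a general $\Gamma\in|M+A|$, with $\deg A=3$ and $A\ne L$. In all three cases $\Gamma$ is a section of $X_0$ embedded in $P^*$, and $s=s_\emptyset$ defines a $\mathbf P^{n-2}$-bundle over $C$.

**Construction of cases $(3,6)$ and $(q+1,q^2+q)$**

For a cubic, identify $X_0$ with $C^{(2)}$ by $(x,\ell)\mapsto(\ell\cap C)-x$. Choose a subgroup scheme $H$ of order two of the Jacobian, for instance the kernel of Frobenius in characteristic two. Its orbits form a smooth curve $\Gamma\cong C/H$ in $X_0$. The composite $C\to\Gamma\to C$ is multiplication by $-2$ up to translation, so $e=2$. By (4), $a=3$. As $e=2$, the image of $\Gamma$ in $P^*$ is not a line.

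For the Hermitian curve take $s_\emptyset=x\cdot y^{(q)}$. Then $\Gamma$ is the graph $x=\ell^{(q)}$ over the curve $\sum\ell_i^{q+1}=0$ of $P^*$. So it is smooth and embedded.

In both cases $\{s=0\}$ is smooth along $X_0$, because $\Gamma$ is smooth. Moreover $A$ is very ample and $R\otimes A$ is globally generated, so $|M+A|$ embeds $X\setminus X_0$. The sections in $z_i^{e-1}H^0(X,M+A)$ vanish on $X_0$, and together they give all 1-jets at each point outside it. By a dimension count, the general $s$ with the given trace defines a smooth divisor.

**Construction of case $(2q+1,q^2+2q)$**

By a result of Tallini, the entries of $x\times x^{(q)}$ generate the ideal of $\mathbf P^2(\mathbf F_q)$ [H-K, §2]. So the curves in (vi) are the smooth curves $\det(x,Bx,x^{(q)})=0$. Such a curve is smooth whenever $B$ is defined over $\mathbf F_q$ and has irreducible characteristic polynomial over that field [H-K, §3]. Thus these curves exist for all $q$.

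Fix one of them. No line is both $\mathbf F_q$-rational and $B$-invariant, since it would be a component of $C$. The scheme $E=\{x\times Bx=0\}$ lies on $C$, so it is finite, of length three. The entries $\alpha_i$ of $x\times Bx$ form a basis of $H^0(A)$, where $A=2L-E$, and they generate $A$.

Take $s_\emptyset=\alpha(x)\cdot y^{(q)}$. On $\Gamma$ the vector $\ell^{(q)}$ is proportional to $\alpha(x)$, so
$$\ell\cdot x=\ell^{(q)}\cdot x=\ell^{(q)}\cdot Bx=0 .$$
These equations are linear in $x$. If a fibre of $\Gamma\to P^*$ had length at least two, they would hold on the whole line $\ell$, which would be rational and invariant. So $\Gamma$ is embedded, and it is integral by Lemma 9. It is purely inseparable over $C$, so its geometric genus is $q(q+1)/2$. Its arithmetic genus is $q(2q-1)$. Hence $\Gamma$ is singular.

Put $s=\alpha\cdot y^{(q)}+z_1^{q-1}\alpha\cdot y$. Differentiating in $y$ shows that $\{s=0\}$ is smooth where $z_1\ne0$. Its section by $z_1=0$ is a cone over $\Gamma$, hence reduced. So $\{s=0\}$ is a hypersurface regular in codimension one, and we obtain a normal congruence. It remains to decide when a smooth one exists. By Lemma 9 its trace must be of the above form.

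*Let $q\ge3$.* A section of $(q-1)M+A$ on $X_0$ lifts to a form of bidegree $(2,q-1)$. As in Lemma 8(d), this form is a section of $(q-1)t+(3-q)L$ on $F$. It is zero for $q>3$. For $q=3$ it is a conic of $P^*$ containing the three lines dual to $E$, with their multiplicities, so it is again zero. Thus $s$ has no terms linear in $z$, and $\{s=0\}$ is singular at the singular points of $\Gamma$.

*Let $q=2$.* Denote by a prime the derivative along $C$. Call $x$ *special* if $\alpha$ and $\alpha'$ are dependent at $x$. Both vectors annihilate $x^{(2)}$, so $\Gamma$ is singular exactly over the special points. They form therefore a finite non-empty set. At a special point we trivialize $A$ so that $\alpha'=0$.

Suppose that $n$ is even. Any $s$ has the form $\sum\alpha_i(x)Q_i(y,z)$, with $Q_i$ quadratic forms in $n+1$ variables. At a special point $x$, the derivative of $s$ along $C$ vanishes on the whole fibre. The alternating bilinear form of the cone has $x$ in its radical and, by differentiation, also $x'$. Since $n+1$ is odd, the radical has dimension at least three. On the radical the quadratic form is the square of a linear form, so the cone is singular along a line through $x$. This line is a singular point of $\{s=0\}$.

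Suppose that $n$ is odd, and let $x$ be special. Differentiating $\alpha\cdot x=\alpha\cdot Bx=0$ shows that the line $\alpha\cdot y=0$ is the tangent at $x$ and is $B$-invariant. It is therefore not rational. So $\alpha\cdot y^{(2)}=u^2$ and $\alpha\cdot y=w$ for independent linear forms $u,w$. We can choose $s$ so that its fibre over $x$ is the smooth quadric
$$u^2+z_1w+z_2z_3+\dots+z_{n-3}z_{n-2}=0 .$$
Hence the general $s$ is smooth along the special fibres. At the remaining points of $X_0$ it is smooth because $\Gamma$ is.

Finally, Riemann–Roch gives $h^0(R\otimes A)\ge2$. The section $\alpha\cdot y$ vanishes nowhere, so $R\otimes A$ is generated outside a finite set. Consider a point off $X_0$ and off the special fibres. There the sections in $z_iH^0(X,M+A)$ give a space of 1-jets of dimension at least $n$, and of dimension $n+1$ outside finitely many fibres. By a dimension count the general $s$ is smooth at all such points. This ends the proof of Theorem 2. ∎

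## §4. Congruences with finitely many double points.

In this section the characteristic is zero. Let $Y$ have a fundamental curve of degree $d\ge2$ and finitely many non-normal points. For $n\ge4$ the curve is smooth by Lemma 5. For $n=3$ we assume that $C$ is smooth and that $Y$ is not its congruence of secants. Then $Z$ is finite. When each singularity of $Y$ consists of two smooth transversal branches, $\delta$ is the number of singular points.

**Theorem 10.** *Under these hypotheses,*
$$\delta\ge\left\lceil\frac{d(5d-11)}{14}\right\rceil\quad\text{for }d\ne3,4,6,$$
*and $\delta\ge0,\,2,\,7$ for $d=3,\,4,\,6$ respectively. For every $d\ge2$ and $n\ge3$, equality holds for some congruence with $e=1$.*

*Proof:* Put $\beta=d(5d-11)/7$. We may assume $d\ge4$. It suffices to prove $2\delta\ge\beta$, or else $2\delta\ge4$ if $d=4$ and $2\delta\ge14$ if $d=6$.

1) *$C$ is plane.* Replace $\Gamma$ by a component dominating $C$, and use (2). If $e=1$, Lemma 8(c),(d) gives $a\ge2d-3$, so $2\delta\ge3(d-2)(d-3)>\beta$.

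Let $e\ge2$. In characteristic zero, $\Phi_1=0$ implies $\Phi_j=0$ for all $j>0$. So $H^0(2L-A)=0$ by Lemma 8(d). For general $y\in C$ the section $x\mapsto\Phi(x;y)$ is nonzero and vanishes to order at least $e$ at $y$. Hence $r\ge e$. For $2\le e\le4$, Lemma 8(b) gives:

* if $d=4$, then $a\ge6$ and $2\delta\ge6$;
* if $d=5$, then $a-e\ge6$ and $2\delta\ge14$;
* if $d\ge6$, then $a-e\ge3d-10$ and $e(d-1-e)\le4d-18$, so $2\delta\ge5d^2-41d+92>\beta$.

For $e\ge5$, the Hurwitz formula and (4) give $2a\ge de$, as in [A-G]. So $2\delta\ge ed(ed-4d+6)/4>\beta$.

2) *$C$ is not plane and $e\ge2$.* The right side of (3) increases with $e$, so $2\delta\ge d^2+2d-6>\beta$.

3) *$C$ is not plane and $e=1$.* Now
$$2\delta=(a-1)(a-2)+(d-1)(d-2)-4g.\tag{5}$$
Restrict the hyperplanes $\Phi(x;y)=0$ to the span of $C$ and remove the base divisor. As in Lemma 8(a), we get a map $\psi$ birational onto its image. Removing the base divisor does not increase (5), so we let $A$ and $a$ refer to $\psi$.

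If $4g\le(a-1)(a-2)$, then $2\delta\ge(d-1)(d-2)>\beta$. By Castelnuovo's bound we may thus assume that $\psi(C)$ is a plane curve of degree $a\ge3$. If $2a\le d$, then $2g\le(a-1)(a-2)$ gives $2\delta\ge3d(d-2)/4>\beta$. If $a\ge d-1$, then $4g\le(d-2)^2$ gives $2\delta\ge(d-2)^2$. This suffices, using for $d=5$ that $2\delta$ is even.

There remains the range $d/2<a\le d-2$. Embed $C$ in $\mathbf P^N$ by the complete series $|L|$, and let $D$ be a general divisor of the net $\psi$. By the trisecant lemma $D$ is not collinear. If $N=3$ it is not coplanar either. Indeed, $L-A$ would then be effective of degree at least two and would impose only one condition on $|L|$. Put $(\kappa,m)=(3,2)$ if $N\ge4$, and $(\kappa,m)=(2,3)$ if $N=3$.

We apply Castelnuovo's method [A-C-G-H, III.1–2] to both series at once. By uniform position, a general hyperplane section imposes at least $\min(d,\kappa i+1)$ conditions on $|iL|$. Likewise $D$ imposes at least $\min(a,mj+i+1)$ conditions on $|jL+iA|$. Follow $h^1$ along the sequence $0,L,\dots,jL,jL+A,jL+2A,\dots$. For $j\ge0$ with $\kappa j<d$ and $mj<a$, this gives
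$$g\le\sum_{i=1}^j(d-\kappa i-1)+\binom{a-mj-1}{2}.\tag{6}$$

Let $N\ge4$. If $3a\ge2d$, then $6g\le(d-2)(d-3)$ gives $2\delta\ge(7d^2-15d)/9>\beta$. Otherwise $j=2a-d$ is allowed in (6), and $2g\le(a-1)(a-2)-j(j-1)$. Substituting in (5),
$$2\delta\ge\beta+\frac{(14a-8d-1)^2-1}{28}\ge\beta.\tag{7}$$

Let $N=3$. Put $T=6a-2d-5$, and let $j$ be an integer nearest to $T/14$. Then $0\le j\le(3a-d+1)/7$, so $j$ is allowed in (6). We obtain
$$2\delta\ge(d-1)(d-2)-(a-1)(a-2)+2j(T-7j).\tag{8}$$
Using $j(T-7j)\ge(T^2-49)/28$ and minimizing over real $a$, we get
$$2\delta\ge\tfrac9{11}(d-2)^2+(d-2)-\tfrac{13}4 .$$
This exceeds $\beta$ for $d\ge9$. The remaining pairs $(d,a)$ are $(5,3)$, $(6,4)$, $(7,4)$, $(7,5)$, $(8,5)$, $(8,6)$. For these the right side of (8) is $10,14,24,26,34,38$, which suffices.

4) *Sharpness.* For $d=2,3$ see §3. For $d\ge4$ we take a smooth curve $C$ with a very ample $L$ of degree $d$, and two birational base point free nets $\alpha\in H^0(A)^3$, $\lambda\in H^0(L)^3$. We require $\alpha\cdot\lambda=0$ and $\alpha'\cdot\lambda\not\equiv0$. Embed $C$ in $\mathbf P^3\subseteq\mathbf P^n$ by $\lambda$ and a general fourth section of $L$, and put $\Phi=\alpha_0y_0+\alpha_1y_1+\alpha_2y_2$.

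If $x+x'\in Z$ with $x\ne x'$, one of the two nets identifies $x$ and $x'$. If $2x\in Z$, then $\alpha'\cdot\lambda$ vanishes at $x$. So $Z$ is finite, the congruence has finitely many singular points, and (5) applies. In the examples below $\alpha$ is given by a plane model of $C$. The condition $\alpha'\cdot\lambda\not\equiv0$ says that $C$ is not everywhere tangent to the field of lines $\lambda$, and it holds because $C$ is general.

For $d=5$ or $d\ge7$, let $a$ be an integer nearest to $(8d+1)/14$, and put $j=2a-d$. Then $0\le j<a$. Let $\lambda=x\times Bx$ with $B$ general. This is a quadratic Cremona transformation. Let $C$ be the normalization of a general plane curve of degree $a$ with multiplicity $j$ at one base point $o$ of $\lambda$. The conics through $o$ give a very ample $L$ of degree $d$. The first inequality in (7) is now an equality, and $|14a-8d-1|\le7$. Hence $\delta=\lceil\beta/2\rceil$.

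For $d=4$ take a general cubic through two base points of the same $\lambda$. Then $a=3$, $g=1$ and $\delta=2$.

For $d=6$ take seven general points of the plane. The quartic forms through them form a space of dimension eight, so there is a relation $\sum x_i\lambda_i=0$ with cubics $\lambda_i$ through the points. The $\lambda_i$ are independent, since otherwise they would have a common conic factor containing six of the points. They define a map of degree two. Let $C$ be a general quartic through six of the points. It is a general member of a very ample system on the cubic surface obtained by blowing up those six points. So $\lambda$ is birational on $C$, and the hyperplane class $L$ of the surface has degree six on $C$. Here $a=4$, $g=3$ and $\delta=7$. ∎

By cases (v) and (vi) of Theorem 2, no bound growing with $d$ holds in positive characteristic.
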